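\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Diffusion equations with arbitrary order of degeneracy]{Fundamental Solution to Multidimensional Diffusion Equations with Arbitrary Order of Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $L=\sum a_{ij}(x)\sigma_i(x_i)\sigma_j(x_j)\partial_i\partial_j+b(x)\cdot\nabla$ in any dimension, on domains with corners. The matrix $a$ is positive definite, and the functions $\sigma_i\ge0$ are $\frac12$-H\"older and may vanish on arbitrary closed sets. We prove that the martingale problem is well posed when $a$ and $b$ are locally Lipschitz. This extends the Yamada--Watanabe theorem, at the level of laws, to systems that are coupled through their noise coefficients. When $\sigma_i^2$ vanishes to order $\alpha_i\in[1,2)$, H\"older continuity in $x_i$ with any exponent above $\alpha_i-1$ is enough, and this threshold is sharp. In that case the fundamental solution is Lipschitz in total variation up to the corners, with the optimal short-time rate and with constants that depend only on local bounds. The drift may vanish on any part of the boundary, and the correlations need not be small. The results apply to Wright--Fisher models with any number of types and any orders of degeneracy.
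\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem $\partial_tu=Lu$, $u(0,\cdot)=f$, for the operator
\begin{equation}\label{eq:L}
L=\sum_{i,j=1}^da_{ij}(x)\,\sigma_i(x_i)\sigma_j(x_j)\,\partial_i\partial_j+\sum_{i=1}^db_i(x)\,\partial_i ,
\end{equation}
where the functions $\sigma_i$ may vanish. The leading example is $\sigma_i(z)=z^{\alpha_i/2}$ on $[0,\infty)^d$.

The state space $M$ is a smooth manifold with corners, such as an open subset of $\R^d$, an orthant or a simplex. A face that carries the Dirichlet condition is left out of $M$. We require that each point of $M$ be the origin of a chart containing a box $Q=[0,r_0]^m\times[-r_0,r_0]^{d-m}$, $r_0\le1$, on which $L$ has the form \eqref{eq:L} and the following hypotheses hold.

\begin{description}
\item[(H1)] Each $\sigma_i$ is non-negative and $\frac12$-H\"older, and $a(x)$ is symmetric and positive definite. For $i\le m$ we have $\sigma_i(0)=0$, and $b_i\ge0$ on $\{x_i=0\}$.
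\item[(H2)] For each $i$, one of the following holds, uniformly in the other variables.
\begin{itemize}
\item[(a)] $a$ and $b$ are Lipschitz in $x_i$.
\item[(b)] $\sigma_i(z)^2\ge c|z|^{\alpha_i}$ for some $c>0$ and $\alpha_i\in[1,2)$, and $a,b$ have a concave modulus of continuity $\omega_i$ in $x_i$ with
\begin{equation}\label{eq:dini}
\int_0^1\omega_i(r)\,r^{-\alpha_i}\,dr<\infty .
\end{equation}
\end{itemize}
\end{description}

Alternative (a) places no restriction on where or how fast $\sigma_i$ vanishes. For $\omega_i(r)=Cr^\gamma$, condition \eqref{eq:dini} says that $\gamma>\alpha_i-1$. When $\alpha_i=1$, which includes the case $\sigma_i(0)>0$, it is Dini's condition. We will show that $L$ determines exactly one diffusion, and then estimate its transition kernel, which is the fundamental solution to $\partial_t-L$.

\subsection{Background and motivation}

Our starting point is the work of Chen and Weih-Wadman \cite{CW} on the operator $x^\alpha a(x)\partial_x^2+b(x)\partial_x$, $0<\alpha<2$. Their aim is to carry the theory of linear degeneracy, in particular the analysis of the Wright--Fisher equation in \cite{CS}, over to general orders. They assume local bounds on $a,b$ and some of their derivatives, and $b(0)=0$ when $\alpha>1$. The substitution $\xi=x^{2-\alpha}$ then leads to a linearly degenerate equation whose wellposedness is known, and the fundamental solution is built from a Bessel kernel.

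In several variables this reduction breaks down for $\alpha_i>1$. It turns $b_i$ into a multiple of $x_i^{1-\alpha_i}b_i$, which is unbounded as soon as $b_i$ is positive somewhere on $\{x_i=0\}$. In a population model, $b_i$ on this face is the rate at which the other types produce type $i$, and it often vanishes on one part of the face and not on another. A type can then die out and later return. The first question is whether $L$ defines a process at all.

The theorem of Yamada and Watanabe \cite{YW} answers this for Lipschitz drifts when the noise coefficient of the $i$th equation is a $\frac12$-H\"older function of $x_i$ alone. It does not extend to general $\frac12$-H\"older coefficients, since uniqueness in law fails for $|x|\Delta$ when $d\ge2$ (see \cite{WY}). Work on coupled systems has concentrated on order one. Ethier \cite{Et} treated the Wright--Fisher covariance. Athreya, Barlow, Bass and Perkins \cite{ABBP} allowed continuous coefficients, with $a$ diagonal and the drift strictly inward. The closest result to ours is that of Bass and Perkins \cite{BP}, who proved wellposedness for \eqref{eq:L} with $\sigma_i(z)=\sqrt z$, H\"older coefficients, a weakly inward drift, and sufficiently small off-diagonal entries of $a$ on the boundary. Zhang and Du \cite{ZD} obtained Krylov--Safonov estimates for such square-root systems. Epstein, Mazzeo and Pop \cite{EM,EP} developed the theory of Kimura operators, which degenerate to order one and have cross terms of size $x_ix_j$. Recent results on pathwise uniqueness \cite{GM,XX} also concern square roots, and they restrict the drift at the boundary. For orders below one, Bass and Lavrentiev \cite{BL} treated diagonal operators with reflection. We know of no earlier uniqueness theorem for coupled systems that allows a general $\sigma_i$, or orders $1<\alpha_i<2$ with a drift of the kind described above.

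The proofs in \cite{ABBP,BP,EM,BL} perturb a product of one-dimensional processes with explicit kernels. A general $\sigma_i$ has no explicit kernel. Moreover, when $\alpha_i>1$, the change in $b_i$ caused by the motion of the other coordinates can outweigh the noise in $x_i$, so that freezing all the coefficients at a point gives a poor approximation to the kernel. Our estimates therefore freeze only one variable at a time.

\subsection{Our main results}

We prove three things.
\begin{itemize}
\item Under \textbf{(H1)} and \textbf{(H2)}, the martingale problem for $L$ is well posed (Theorem \ref{thm:main}).
\item Where alternative (b) holds in every direction, the fundamental solution satisfies
\[
\|P_t(x,\cdot)-P_t(x',\cdot)\|\le C\,t^{-1/(2-\alpha)}\,|x-x'|,\qquad\alpha=\max_i\alpha_i,
\]
in total variation, up to the corners. If $L$ degenerates only at the boundary, then $P_t(x,\cdot)$ has a density on every face (Theorem \ref{thm:kernel}).
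\item Let $\sigma_i(z)=z^{\alpha_i/2}$, with killing or reflection on the faces of order below one. Then wellposedness holds for all coefficients that are $\gamma_i$-H\"older in $x_i$ \emph{if and only if}, for each $i$, either $\gamma_i>\alpha_i-1$ or $\gamma_i=1$ (Corollary \ref{cor:orthant} and Proposition \ref{prop:sharp}).
\end{itemize}
For example, Theorem \ref{thm:main} covers the system $dX_i=\sqrt{c_i(X)g(X_i)}\,dB_i+b_i(X)\,dt$ on $[0,1]^d$, with Lipschitz $c_i>0$, a weakly inward Lipschitz drift, and \emph{any} Lipschitz $g\ge0$ that vanishes at $0$ and $1$. The argument has four steps.

\smallskip
\noindent\emph{1. Model equation} (\S2). We blow up the diffusion at a point and obtain a system to which the scalar Yamada--Watanabe theorem applies. It follows that any two solutions agree to order $o(\tau)$ at time $\tau$, on test functions for which $\partial_ig$ and $\sigma_i\sigma_j\partial_i\partial_jg$ are bounded.

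\smallskip
\noindent\emph{2. First derivatives} (\S3.1). We bound $\partial_iu$ by doubling the variable $x_i$ alone. The threshold \eqref{eq:dini} arises here.

\smallskip
\noindent\emph{3. Second derivatives} (\S3.2). We bound $\sigma_i\sigma_j\partial_i\partial_ju$ in terms of the gradient. On an interval of length about $\sigma_i^2$, a $\frac12$-H\"older function $\sigma_i$ is nearly constant, and this is all we use about it. Steps 2 and 3 together produce the test functions needed in Step 1 (\S3.3).

\smallskip
\noindent\emph{4. Global equation} (\S4). We remove the localization, keeping the constants local.

\smallskip
Step 2 is a one-coordinate form of coupling by reflection \cite{LR,PW} and of the Ishii--Lions method \cite{IL}. Step 3 is in the spirit of the directional Schauder estimates of \cite{Br,DK}. Epstein and Mazzeo \cite{EM} also work one variable at a time, with explicit product kernels. A H\"older threshold of a similar nature occurs for hypoelliptic equations \cite{CdR}. In \S5 we treat generalized Wright--Fisher diffusions. We do not treat sticky faces of order below one, and we do not obtain pointwise asymptotics of the kernel like those in \cite{CW}.

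\subsection{Stochastic differential equation, underlying diffusion process}

In a chart, $L$ corresponds to the equation
\begin{equation}\label{eq:SDE}
dX_i=\sigma_i(X_i)\sum_k\big(\sqrt{2a(X)}\,\big)_{ik}\,dB_k+b_i(X)\,dt .
\end{equation}
Let $M\cup\{\dagger\}$ be the one-point compactification of $M$, and set all functions equal to $0$ at $\dagger$. A \emph{solution} from $x$ is the law of a continuous process in $M\cup\{\dagger\}$, started at $x$ and absorbed at $\dagger$, such that $g(X_t)-\int_0^tLg(X_s)\,ds$ is a martingale for every $g\in C_c^\infty(M)$. The problem is \emph{well posed} if there is exactly one solution from each point.

For continuous coefficients of linear growth on $\R^d$, we use the following standard facts (\cite[Chapters 4, 6 and 11]{SV}, \cite[Chapters 4 and 5]{EK}). Solutions exist, and they are the laws of weak solutions to \eqref{eq:SDE}. If the coefficients converge locally uniformly with a common growth bound, then the solutions are tight and every limit point is a solution. Conditioning or concatenating solutions at a stopping time gives solutions. Wellposedness implies measurability in $x$ and the strong Markov property. If the coefficients are bounded, then
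\begin{equation}\label{eq:exit}
\PP\Big(\sup_{s\le t}|X_s-X_0|\ge\lambda\Big)\le Ce^{-c\lambda^2/t}\qquad\text{for }\lambda,t\in(0,1].
\end{equation}
We also use two classical theorems. First, the scalar equation $dZ=\sigma(Z)\,dW+b_0\,dt$, with $\sigma$ $\frac12$-H\"older and $b_0$ constant, is pathwise unique \cite{YW}. Second, an It\^o process with bounded coefficients and uniformly positive definite covariance spends zero time in any Lebesgue null set \cite[Chapter 2]{Kr}.

\subsection*{Notations}
We write $\|\cdot\|$ for the total variation norm. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. For a modulus, $\omega(r)/r$ is non-increasing and $\omega(\lambda r)\le(1+\lambda)\omega(r)$. For a function $u(t,x)$ on a specified time interval we set
\[
U=\sup|u|,\quad G=\max_i\sup|\partial_iu|,\quad H=\max_{i,j}\sup|\sigma_i\sigma_j\partial_i\partial_ju|,\quad N=G+H,
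\]
the suprema being taken over that interval and all $x\in\R^d$.

\section{Model Equation}

\subsection{Localization and regularization}

We call an operator \eqref{eq:L} on $\R^d$ \emph{localized} if there are $K\ge1$ and moduli $\omega_i$ such that
\begin{gather}
0\le\sigma_i\le K,\quad|\sigma_i(z)-\sigma_i(z')|\le K|z-z'|^{1/2},\quad K^{-1}\mathrm{Id}\le a\le K\,\mathrm{Id},\quad|b|\le K,\label{eq:G1}\\
|a(x+re_i)-a(x)|+|b(x+re_i)-b(x)|\le\omega_i(|r|),\label{eq:G2}
\end{gather}
and each direction $i$ is of one of two types. In \emph{type (a)}, $\omega_i(r)\le Kr$. In \emph{type (b)}, \eqref{eq:dini} holds with some $\alpha_i\in[1,2)$, and
\begin{equation}\label{eq:G3}
\sigma_i(z)^2+\sigma_i(z')^2\ge K^{-1}|z-z'|^{\alpha_i}\qquad\text{for }|z-z'|\le1 .
\end{equation}
Unless stated otherwise, constants in \S2 and \S3 depend only on $d$, $K$, the $\alpha_i$ and the $\omega_i$.

\begin{lem}\label{lem:loc}
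Let $L$ satisfy \textbf{\textup{(H1)}} and \textbf{\textup{(H2)}} on $Q$. Then $L$ agrees on $Q$ with a localized operator whose directions have the same types. Every solution for this operator that starts in $[0,\infty)^m\times\R^{d-m}$ stays there.
\end{lem}

\begin{proof}
Compose $a$ and $b$ with the nearest-point projection onto $Q$. For $i\le m$ extend $\sigma_i$ evenly, and then extend every $\sigma_i$ by constants outside $[-r_0,r_0]$. This gives \eqref{eq:G1} and \eqref{eq:G2}. In case (b) we have $\sigma_i(z)^2\ge c\min(|z|,r_0)^{\alpha_i}$, and \eqref{eq:G3} follows because $\max(|z|,|z'|)\ge|z-z'|/2$.

Let $i\le m$. Choose $\phi_n\in C^2(\R)$ vanishing on $[0,\infty)$, with $\phi_n(z)\to z^-$, $-1\le\phi_n'\le0$ and $0\le\phi_n''(z)\le2/(n|z|)$. Since $\sigma_i(z)^2\le K^2|z|$ and $b_i\ge0$ on $\{x_i\le0\}$, we have $L[\phi_n(x_i)]\le2K^3/n$. Hence $\E[X_i(t)^-]=0$ for all $t$.
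\end{proof}

Let $L$ be localized and $0<h\le1$. Mollify $a$, $b$ and $\sigma_i$ with a non-negative kernel supported in the ball of radius $h$, and add $(K+1)\sqrt h$ to the mollified $\sigma_i$. Call the resulting operator $L^h$. Its coefficients converge uniformly to those of $L$ as $h\to0$, and
\begin{equation}\label{eq:reg}
\sigma_i^h\ge\sigma_i+\sqrt h .
\end{equation}
So $L^h$ is localized, with the same $\omega_i$ and $\alpha_i$ and with $2K+1$ in place of $K$. It is also \emph{regular}, meaning that it is uniformly elliptic and has coefficients in $C_b^\infty$. For a regular operator, the Cauchy problem with $C_b^\infty$ data has a solution in $C_b^\infty$ on every bounded time interval.

\subsection{From $L$ to the model equation}

Let $L$ be localized, and let $\mathcal S(x)$ be its set of solutions from $x$. Put
\begin{gather*}
\mathcal G=\{g\in C_b^2(\R^d):|\partial_ig|\le1\text{ and }|\sigma_i\sigma_j\partial_i\partial_jg|\le1\text{ for all }i,j\},\\
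\mathfrak d(x,\tau)=\sup\big\{|\E g(X_\tau)-\E'g(X_\tau)|:g\in\mathcal G,\ \PP,\PP'\in\mathcal S(x)\big\}.
\end{gather*}

\begin{prop}\label{prop:model}
We have $\mathfrak d(x,\tau)\le C\tau$. For each fixed $x$, $\mathfrak d(x,\tau)/\tau\to0$ as $\tau\to0$.
\end{prop}

\begin{proof}
The first claim holds because $|Lg|\le C$ for $g\in\mathcal G$. For the second, take $x=0$ and allow constants to depend on this point. Let $\tau_n\to0$, $g_n\in\mathcal G$ and $\PP_n,\PP_n'\in\mathcal S(0)$. It suffices to find a subsequence along which $\E_ng_n(X_{\tau_n})-\E_n'g_n(X_{\tau_n})=o(\tau_n)$.

Let $Z=\{i:\sigma_i(0)=0\}$. Let $D_n$ be the diagonal matrix with entries $\tau_n$ for $i\in Z$ and $\sqrt{\tau_n}$ for $i\notin Z$. The process $\xi^n(t)=D_n^{-1}X_{\tau_nt}$ solves the martingale problem for an operator of the form \eqref{eq:L}, with matrix $a(D_n\xi)$ and with
\[
\begin{aligned}
\sigma_i^n(z)&=\tau_n^{-1/2}\sigma_i(\tau_nz),&b_i^n(\xi)&=b_i(D_n\xi)&&\text{for }i\in Z,\\
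\sigma_i^n(z)&=\sigma_i(\sqrt{\tau_n}\,z),&b_i^n(\xi)&=\sqrt{\tau_n}\,b_i(D_n\xi)&&\text{for }i\notin Z.
\end{aligned}
\]
The $\sigma_i^n$ are $\frac12$-H\"older with constant $K$, and $\sigma_i^n(0)=\sigma_i(0)$. Along a subsequence they converge locally uniformly to $\frac12$-H\"older functions $\hat\sigma_i$, while $b_i^n$ converges locally uniformly to a constant $\hat b_i$. The fourth moments of $\xi^n(1)$ are bounded. Under either $\PP_n$ or $\PP_n'$, every limit point of $\xi^n$ solves the \emph{model equation}
\begin{equation}\label{eq:model}
d\xi_i=\hat\sigma_i(\xi_i)\,dW_i+\hat b_i\,dt,\qquad\xi(0)=0,
\end{equation}
where $W$ is a Brownian motion with covariance $2a(0)$. Each line of \eqref{eq:model} is a scalar equation and is pathwise unique. So \eqref{eq:model} is unique in law, and $\xi^n(1)$ has the same limit law under $\PP_n$ and $\PP_n'$.

Write $\xi=(\xi',\xi'')$, where $\xi'$ collects the coordinates in $Z$, and set
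\[
\hat g_n(\xi)=\tau_n^{-1}\Big(g_n(D_n\xi)-g_n(0)-\sqrt{\tau_n}\sum_{i\notin Z}\partial_ig_n(0)\,\xi_i\Big).
\]
Then $|\nabla_{\xi'}\hat g_n|\le C$ and $|\nabla_{\xi''}\hat g_n|\le C\tau_n^{-1/2}$, and both $\hat g_n$ and $\nabla_{\xi''}\hat g_n$ vanish at $0$. For $i\notin Z$, $\sigma_i$ is bounded below near $0$. Therefore $|D^2_{\xi''}\hat g_n|\le C$ whenever $|\xi''|\le c\tau_n^{-1/2}$, for every value of $\xi'$. These bounds give $|\hat g_n(\xi)|\le C(1+|\xi|^2)$. Interpolating between this estimate and the bound on $D^2_{\xi''}\hat g_n$ shows that $\nabla_{\xi''}\hat g_n$ is bounded on compact sets, uniformly in $n$. Hence a subsequence of $\hat g_n$ converges locally uniformly, and along it $\E_n\hat g_n(\xi^n(1))$ and $\E_n'\hat g_n(\xi^n(1))$ have the same limit. Finally, since $b$ is bounded and continuous,
\[
\E_ng_n(X_{\tau_n})=g_n(0)+\tau_n\E_n\hat g_n(\xi^n(1))+\tau_n\sum_{i\notin Z}\partial_ig_n(0)\,b_i(0)+o(\tau_n),
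\]
and the same formula holds for $\E_n'$.
\end{proof}

\section{Localized Equation}

In \S3.1 and \S3.2, $L$ is localized and regular, but no constant depends on its regularity. When working in a single direction we take $i=1$ and write $x=(z,y)$. We also write
\begin{equation}\label{eq:split}
a=\mu\,e_1e_1^{\top}+a^\circ,\qquad\mu=\frac1{2K},\qquad\text{so that }a^\circ\ge\mu\,\mathrm{Id}.
\end{equation}

\subsection{Estimates on first derivatives}

\begin{lem}\label{lem:first}
Let $T\le1$, and let $u\in C_b^\infty([0,T]\times\R^d)$ satisfy $u(0,\cdot)=0$. Suppose that $f=\partial_tu-Lu$ satisfies $|f(t,x+re_i)-f(t,x)|\le\vartheta(|r|)$ for a modulus $\vartheta$.
\begin{itemize}
\item[(a)] If $i$ is of type (a) and $\vartheta(r)=Fr$, then $|\partial_iu|\le T(F+CN)$.
\item[(b)] If $i$ is of type (b) and $R=T^{1/(2-\alpha_i)}$, then
\[
|\partial_iu|\le C\int_0^R\big(\vartheta(r)+N\omega_i(r)\big)\,r^{-\alpha_i}\,dr .
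\]
\end{itemize}
\end{lem}

\begin{proof}
We work on the set of $(z,z',y)$ with $r:=z-z'>0$. Consider the vectors
\[
v_1=\big(\sigma_1(z),\sigma_1(z'),0\big),\qquad v_-=\big(\sigma_1(z),-\sigma_1(z'),0\big),\qquad v_j=\big(0,0,\sigma_j(y_j)e_j\big)\quad(j\ge2),
\]
and the degenerate elliptic operator
\[
\mathcal L\Phi=\sum_{j,k}a^\circ_{jk}(z,y)\,D^2\Phi[v_j,v_k]+\mu\,D^2\Phi[v_-,v_-]+b_1(z,y)(\partial_z+\partial_{z'})\Phi+\sum_{j\ge2}b_j(z,y)\,\partial_{y_j}\Phi .
\]
Applied to $u(t,z,y)$, this operator gives $Lu(t,z,y)$. Applied to $u(t,z',y)$, it gives $Lu(t,z',y)$, except that $a$ and $b$ are evaluated at $(z,y)$. By \eqref{eq:G2}, the function $\Phi=u(t,z,y)-u(t,z',y)$ therefore satisfies
\[
|(\partial_t-\mathcal L)\Phi|\le\psi(r):=\vartheta(r)+CN\omega_1(r).
\]
It is bounded, and it vanishes for $t=0$ and for $r=0$. On a function $\phi(t,r)$ the drift terms cancel, and
\begin{equation}\label{eq:radial}
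\mathcal L\phi=\Big(a_{11}^\circ\big(\sigma_1(z)-\sigma_1(z')\big)^2+\mu\big(\sigma_1(z)+\sigma_1(z')\big)^2\Big)\,\partial_r^2\phi .
\end{equation}
Suppose that $\phi\ge0$ is continuous for $r\ge0$ and $C^{1,2}$ for $r>0$, that $\phi(t,0)=0$, and that $(\partial_t-\mathcal L)\phi\ge\psi$. Since $\mathcal L$ has bounded coefficients, the maximum principle gives $|\Phi|\le\phi$. Hence $|\partial_zu(t,\cdot)|\le\partial_r\phi(t,0+)$.

In case (a), take $\phi=(F+CN)\,tr$.

In case (b), write $\alpha=\alpha_1$ and assume that the integral in the statement is finite. By \eqref{eq:G3}, the coefficient in \eqref{eq:radial} is at least $c_1r^\alpha$ for $r\le1$, where $c_1=\mu/K$. Let $\chi$ be continuous with $\mathbf 1_{[0,1]}\le\chi\le\mathbf 1_{[0,2]}$, and take
\[
\phi(t,r)=t\,r\,\frac{\psi(R)}R+k(r),\qquad k(0)=0,\quad k'(r)=\frac1{c_1}\int_r^\infty\chi(q/R)\,\psi(q)\,q^{-\alpha}\,dq .
\]
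Then $\partial_t\phi\ge0$ and $-\mathcal L\phi\ge0$ everywhere. For $r\le R$ we have $-\mathcal L\phi\ge\psi(r)$. For $r\ge R$ we have $\partial_t\phi\ge\psi(r)$, by concavity of $\psi$. Concavity also gives
\[
\partial_r\phi(t,0+)\le R^{1-\alpha}\psi(R)+\frac1{c_1}\int_0^{2R}\psi(q)\,q^{-\alpha}\,dq\le C\int_0^R\psi(q)\,q^{-\alpha}\,dq.\qedhere
\]
\end{proof}

\subsection{Estimates on second derivatives}

\begin{lem}\label{lem:second}
Let $u\in C_b^\infty([t-T,t]\times\R^d)$, $f=\partial_tu-Lu$ and $F=\sup(|f|+|\nabla f|)$. For every $\delta>0$ there is a constant $C_\delta$ such that, for all $i$, $j$ and $x$,
\[
|\sigma_i\sigma_j\partial_i\partial_ju(t,x)|\le\delta\,(N+F)+C_\delta\,(G+U/T).
\]
\end{lem}

\begin{proof}
Put $\Omega(r)=\sqrt r+\sum_i\omega_i(r)$. This is a modulus with $\int_0^1\Omega(r)\,dr/r<\infty$. Fix $0<\kappa\le1/(8K^2)$ and put $\Lambda=U/T+G/\kappa$. The constants $C$ below do not depend on $\kappa$.

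\smallskip
\emph{Step 1: freezing one variable.} Fix $z_0$, and let $s=\sigma_1(z_0)$ and $\ell=s^2/(4K^2)$. By \eqref{eq:G1},
\begin{equation}\label{eq:compare}
|\sigma_1(z)-s|\le K|z-z_0|^{1/2}\le s/2\qquad\text{for }|z-z_0|\le\ell .
\end{equation}
Choose a smooth map $\pi:\R\to[z_0-\ell,z_0+\ell]$ with $\pi(z)=z$ for $|z-z_0|\le\ell/2$, $|\pi'|\le1$ and $|\pi''|\le C/\ell$. Let $v(t,z,y)=u(t,\pi(z),y)$. Let $L^0$ be obtained from $L$ by replacing $z$ with $z_0$ in $a$, $b$ and $\sigma_1$. Its coefficients still depend on $y$. Set
\[
g:=(\partial_t-L^0)v=(f+Lu)(\cdot,\pi(z),y)-L^0v .
\]
At $z=z_0$ we have $g=f$. We claim that, at all times and for all $z$ and $y$,
\begin{equation}\label{eq:g}
|g(\cdot,z,y)-g(\cdot,z_0,y)|\le C(N+F)\,\Omega\big(|z-z_0|/s^2\big).
\end{equation}
If $|z-z_0|\le\ell/2$, then $g=f+(L-L^0)u$. By \eqref{eq:compare} and \eqref{eq:G2},
\[
|(L-L^0)u|\le CN\big(|z-z_0|^{1/2}/s+\omega_1(|z-z_0|)\big),
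\]
and \eqref{eq:g} follows because $s\le K$. If $|z-z_0|>\ell/2$, then $\Omega(|z-z_0|/s^2)\ge c$. In this case $|g|\le C(N+F)$, because $s\le2\sigma_1(\pi(z))$ and $s^2|\pi''|\le C$. This proves \eqref{eq:g}.

\smallskip
\emph{Step 2: approximation by polynomials along a line.} Let $R=\min(\sqrt T,\kappa s)$. Checking the two cases in this minimum gives
\begin{equation}\label{eq:min}
\min(U,\,sRG)\le R^2\Lambda .
\end{equation}
We claim that for every $y$ and every $\rho\in(0,R]$ there is a polynomial $q$ of degree at most two such that
\begin{equation}\label{eq:poly}
\sup_{|\xi|\le\rho}|u(t,z_0+s\xi,y)-q(\xi)|\le C\rho^2E(\rho),
\end{equation}
where
\[
E(\rho)=\Lambda\,\frac\rho R+(N+F)\Big(\Omega(\rho/s)+\rho\int_\rho^R\Omega(r/s)\,\frac{dr}{r^2}\Big).
\]

By \eqref{eq:split}, $L^0=\mu s^2\partial_z^2+L^\circ$, where $L^\circ$ is a diffusion operator whose coefficients do not depend on $z$. The semigroup of $L^0$ can thus be written as
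\[
P^0_\theta w(z,y)=\E\,w\big(z+s\sqrt{2\mu\theta}\,\mathcal N+\zeta_\theta,\;Y_\theta\big).
\]
Here $(\zeta,Y)$ is the $L^\circ$-diffusion from $(0,y)$, and $\mathcal N$ is an independent standard normal variable. For $\theta\le R^2$ we have $\E|\zeta_\theta|\le C(s\sqrt\theta+\theta)\le Cs\sqrt\theta$. It\^o's formula gives
\begin{equation}\label{eq:duhamel}
v(t,\cdot)=P^0_{R^2}v(t-R^2,\cdot)+\int_0^{R^2}P^0_\theta g(t-\theta,\cdot)\,d\theta .
\end{equation}
Let $|z-z_0|\le s\rho$. Since $s\rho\le\kappa s^2\le\ell/2$, we have $v=u$ at such points. Derivatives in $z$ can be put on the Gaussian density. By \eqref{eq:min}, this gives
\[
|\partial_z^3P^0_{R^2}v(t-R^2,\cdot)|\le C(sR)^{-3}\min(U,sRG)\le C\Lambda\,s^{-3}R^{-1}.
\]
In the integral in \eqref{eq:duhamel} we subtract $\E g(t-\theta,z_0,Y_\theta)$, which does not depend on $z$. Using \eqref{eq:g} and $\Omega(\lambda r)\le(1+\lambda)\Omega(r)$, we obtain
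\begin{align*}
|P^0_\theta g(t-\theta,\cdot)(z,y)-\E g(t-\theta,z_0,Y_\theta)|&\le C(N+F)\,\Omega(\rho/s)&&\text{for }\theta\le\rho^2,\\
|\partial_z^3P^0_\theta g(t-\theta,\cdot)(z,y)|&\le C(N+F)\,(s\sqrt\theta)^{-3}\,\Omega(\sqrt\theta/s)&&\text{for }\rho^2\le\theta\le R^2 .
\end{align*}
We approximate the integral over $[0,\rho^2]$ by a constant, and the rest of \eqref{eq:duhamel} by its second-order Taylor polynomial at $z_0$. This proves \eqref{eq:poly}.

For any $\rho_0\le R$, put $\rho_k=2^{-k}\rho_0$. Since $\sum_k\rho_k\mathbf 1_{\{\rho_k\le r\}}\le2r$ and $R/s\le\kappa$,
\begin{equation}\label{eq:sum}
\sum_{k\ge0}E(\rho_k)\le C\Lambda+C(N+F)\int_0^\kappa\Omega(r)\,\frac{dr}r .
\end{equation}

\smallskip
\emph{Step 3: pure and mixed derivatives.} Fix $x$. Let $s_i$, $R_i$ and $E_i$ be the quantities above for the direction $i$ and $z_0=x_i$. They do not depend on the other coordinates. Let $\varphi\in C_c^\infty((-1,1))$ be even with integral one, and put $\varphi_\rho=\rho^{-1}\varphi(\cdot/\rho)$. Both $\varphi_\rho'-\varphi_{\rho/2}'$ and $\varphi_\rho''-\varphi_{\rho/2}''$ integrate to zero against polynomials of degree at most two.

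Let $i\ne j$, labelled so that $R_i\le R_j$. Set
\[
w(\xi,\eta)=u(t,x+s_i\xi e_i+s_j\eta e_j),\qquad J(\rho)=\iint w(\xi,\eta)\,\varphi_\rho'(\xi)\varphi_\rho'(\eta)\,d\xi\,d\eta .
\]
As $\rho\to0$, $J(\rho)$ tends to $s_is_j\partial_i\partial_ju(t,x)$. Subtracting $w(0,\eta)$ from $w$ and using \eqref{eq:min}, we get $|J(R_i)|\le C\Lambda$. Next,
\[
J(\rho)-J(\rho/2)=\iint w\,(\varphi_\rho'-\varphi_{\rho/2}')(\xi)\,\varphi_\rho'(\eta)\,d\xi\,d\eta+\iint w\,\varphi_{\rho/2}'(\xi)\,(\varphi_\rho'-\varphi_{\rho/2}')(\eta)\,d\xi\,d\eta .
\]
In the first term, apply \eqref{eq:poly} in the direction $i$ for each fixed $\eta$. In the second, apply it in the direction $j$ for each fixed $\xi$. For $\rho\le R_i$ this gives
\[
|J(\rho)-J(\rho/2)|\le C\big(E_i(\rho)+E_j(\rho)\big).
\]
We sum over $\rho=2^{-k}R_i$ and use \eqref{eq:sum} to find
\[
|s_is_j\partial_i\partial_ju(t,x)|\le C\Lambda+C(N+F)\int_0^\kappa\Omega(r)\,\frac{dr}r .
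\]
For $i=j$, the same argument applies to $J(\rho)=\int u(t,x+s_i\xi e_i)\,\varphi_\rho''(\xi)\,d\xi$. Choosing $\kappa$ small proves the lemma.
\end{proof}

\subsection{From $L^h$ to $L$}

From now on $L$ is localized but need not be regular.

\begin{prop}\label{prop:unique}
The martingale problem for a localized operator is well posed.
\end{prop}

\begin{proof}
Only uniqueness needs proof. Let $f\in C_c^\infty((0,\infty)\times\R^d)$ and $F=\sup(|f|+|\nabla f|)$. Let $u_h$ solve $\partial_tu_h=L^hu_h+f$ with $u_h=0$ for $t\le0$. Take the norms of $u_h$, formed with $\sigma_i^h$, over $(-\infty,T_0]$, where $T_0\le1$. Then $U\le F$. Lemma \ref{lem:second}, with $T=1$ and $\delta=\frac14$, and Lemma \ref{lem:first} give
\[
H\le\tfrac14(N+F)+C(G+F),\qquad G\le\varepsilon(T_0)\,(N+F),
\]
where $\varepsilon(T_0)\to0$ as $T_0\to0$. Since $N<\infty$, there is a $T_0>0$, independent of $h$ and $f$, for which
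\[
N\le CF\quad\text{and hence}\quad|\partial_tu_h|\le CF .
\]
Along a sequence $h\to0$, the functions $u_h$ converge locally uniformly on $(-\infty,T_0]\times\R^d$ to a bounded Lipschitz function $u$. By \eqref{eq:reg}, each $u(t,\cdot)$ is a bounded pointwise limit of functions in $CF\cdot\mathcal G$.

Fix $x$, and let $\PP^*\in\mathcal S(x)$ be a limit point of the laws of the $L^h$-diffusions from $x$, along the same sequence. Passing to the limit in It\^o's formula for $u_h$, we get
\[
u(t,x)=\E^*\Big[u(t-\tau,X_\tau)+\int_0^\tau f(t-r,X_r)\,dr\Big]\qquad\text{for }t\le T_0,\ \tau\ge0.
\]
Consequently, for \emph{every} $\PP\in\mathcal S(x)$ and $\tau\le1$,
\begin{equation}\label{eq:consistent}
\Big|\E\Big[u(t-\tau,X_\tau)+\int_0^\tau f(t-r,X_r)\,dr\Big]-u(t,x)\Big|\le CF\big(\mathfrak d(x,\tau)+\tau^{3/2}\big).
\end{equation}

Now let $\PP\in\mathcal S(x_0)$, and define
\[
\Psi(s)=\E\Big[u(T_0-s,X_s)+\int_0^sf(T_0-r,X_r)\,dr\Big].
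\]
Given the path up to time $s$, the conditional law of $X_{s+\cdot}$ belongs almost surely to $\mathcal S(X_s)$. By \eqref{eq:consistent} and Proposition \ref{prop:model}, $\tau^{-1}(\Psi(s+\tau)-\Psi(s))$ is the expectation of a uniformly bounded random variable that tends to $0$ almost surely as $\tau\downarrow0$. Thus $\Psi$ is Lipschitz with right derivative zero, and so it is constant. It follows that
\[
\E\int_0^{T_0}f(T_0-r,X_r)\,dr=u(T_0,x_0).
\]
The right side does not depend on $\PP$, and it is continuous in $x_0$. Since $f$ is arbitrary, the law of $X_r$ for $r\le T_0$ is determined by $x_0$, measurably. Repeated conditioning then determines all finite-dimensional distributions.
\end{proof}

Let $\tilde P_t(x,dy)$ denote the transition kernel of this diffusion.

\begin{prop}\label{prop:smooth}
Suppose that every direction is of type (b), and put $\beta=1/(2-\max_i\alpha_i)$. Then
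\[
\|\tilde P_t(x,\cdot)-\tilde P_t(x',\cdot)\|\le Ct^{-\beta}|x-x'|\qquad\text{for }0<t\le1 .
\]
\end{prop}

\begin{proof}
Let $f\in C_b^\infty$ with $|f|\le1$, and let $u$ solve $\partial_tu=L^hu$, $u(0,\cdot)=f$. Let $n(t)$ be the value of $G+H$ at the single time $t$, and let $S=\sup_{0<t\le T_1}t^\beta n(t)<\infty$, where $T_1\le1$ will be chosen below.

Fix $t\le T_1$. Let $N$ refer to the interval $[t/2,t]$, so that $N\le2^{\beta+1}t^{-\beta}S$, and let $G'$ be the value of $G$ on $[3t/4,t]$. By Lemma \ref{lem:second},
\begin{equation}\label{eq:n}
n(t)\le\delta N+C_\delta(G'+t^{-1}).
\end{equation}
Apply Lemma \ref{lem:first}(b) on $[t/2,t]$ to the function $(s,x)\mapsto4t^{-1}(s-t/2)\,u(s,x)$. Its source term is $4u/t$, so we may take $\vartheta(r)=4t^{-1}\min(2,Nr)$. Here $R^{2-\alpha_i}=t/2$. Splitting the integral at $\eta R$, for $0<\eta<1$, gives
\[
\int_0^R\vartheta(r)\,r^{-\alpha_i}\,dr\le C\eta^{2-\alpha_i}N+C\eta^{-2}R^{-1}.
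\]
Hence
\[
G'\le\big(C\eta^{1/\beta}+\varepsilon(T_1)\big)N+C\eta^{-2}t^{-\beta},
\]
where $\varepsilon(T_1)\to0$ as $T_1\to0$, by \eqref{eq:dini}. Insert this in \eqref{eq:n}, and choose $\delta$, then $\eta$, then $T_1$ small. Since $\beta\ge1$, we obtain $S\le\frac12S+C$.

Thus $|\nabla u(t,\cdot)|\le Ct^{-\beta}$ for $t\le T_1$, and by the semigroup property for $t\le1$. By Proposition \ref{prop:unique}, $u(t,x)\to\tilde P_tf(x)$ as $h\to0$. Taking the supremum over $f$ completes the proof.
\end{proof}

\section{Global Equation}

\subsection{From $\tilde P_t$ to $P_t$}

\begin{thm}\label{thm:main}
Under \textbf{\textup{(H1)}} and \textbf{\textup{(H2)}}, the martingale problem for $L$ on $M$ is well posed, and its solutions form a strong Markov process.
\end{thm}

\begin{proof}
We patch the localized diffusions together in the usual way (\cite[\S6.6, \S10.1]{SV}, \cite[\S4.6]{EK}). The hypotheses persist when a box is shrunk. So we can choose a locally finite sequence of boxes $Q_n$ such that the half-size boxes $\frac12Q_n$ cover $M$. From a point $x$, take the first $n$ with $x\in\frac12Q_n$, and run the localized diffusion for $Q_n$ until it leaves the interior of $Q_n$ relative to $M$. By Lemma \ref{lem:loc}, this run stays in $M$. Then repeat from the exit point.

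Only finitely many boxes meet a given compact set. By \eqref{eq:exit}, each run in one of them lasts at least a fixed positive time with conditional probability at least $\frac12$. Therefore, if the exit times accumulate at a finite time, the path tends to $\dagger$ at that time, almost surely. This constructs a solution.

Conversely, take any solution, stop it when it leaves the relative interior of a box, and continue it by the localized diffusion. The result solves the localized problem, so its law is determined by Proposition \ref{prop:unique}. By conditioning at the successive exit times, the solution coincides with the one constructed above. The strong Markov property follows from uniqueness.
\end{proof}

We write $P_t(x,\Gamma)=\PP_x(X_t\in\Gamma)$ for Borel sets $\Gamma\subseteq M$. This is the fundamental solution to $\partial_t-L$. It satisfies the Chapman--Kolmogorov equation, and $\partial_tP_tg=P_tLg$ for $g\in C_c^\infty(M)$.

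\subsection{Estimates of $P_t$}

The manifold $M$ is the disjoint union of its open faces of all dimensions, including its interior. Let $\mathfrak m$ be a measure that has a smooth positive density on each open face and is counting measure on the vertices.

\begin{thm}\label{thm:kernel}
Assume \textbf{\textup{(H1)}} and \textbf{\textup{(H2)}}.
\begin{itemize}
\item[(i)] Suppose that alternative (b) holds in every direction on a box $Q$, and let $\beta=1/(2-\max_i\alpha_i)$. Then
\[
\|P_t(x,\cdot)-P_t(x',\cdot)\|\le Ct^{-\beta}|x-x'|\qquad\text{for }x,x'\in\tfrac14Q,\ 0<t\le1,
\]
where $C$ depends only on $d$, $r_0$ and the constants and moduli of the coefficients on $Q$.
\item[(ii)] Suppose that, in the chart at every point, (b) holds in every direction and $\sigma_i(0)>0$ for $i>m$. Then $P_t(x,dy)=p(x,y,t)\,\mathfrak m(dy)$ for all $x\in M$ and $t>0$, with a density $p$.
\end{itemize}
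\end{thm}

\begin{proof}
(i) Let $\tilde P$ be the localized kernel for $Q$. Put $r=|x-x'|$, $s_k=2^{-k}t$ and
\[
\nu_k=\tilde P_{s_k}(x,\cdot)-\tilde P_{s_k}(x',\cdot).
\]
Then $\nu_k=\nu_{k+1}\tilde P_{s_{k+1}}$, and $\|\nu_k\|\le Crs_k^{-\beta}$ by Proposition \ref{prop:smooth}.

We first show that $\nu_k$ has little mass far from $x$. Let $\lambda_k=c_02^{-k/4}$, with $c_0$ chosen so that $\sum_{k\ge1}\lambda_k=r_0/4$. Set
\[
B_k=\Big\{y\in Q:\max_i|y_i|\le\frac{r_0}4+\sum_{j>k}\lambda_j\Big\}\subseteq\tfrac12Q,\qquad m_k=|\nu_k|(B_k^c).
\]
By \eqref{eq:exit}, the probability of moving a distance $\lambda_k$ within time $s_k$ is at most $\varepsilon_k:=C\exp(-c2^{k/2})$. Therefore $m_k\le m_{k+1}+\varepsilon_{k+1}\|\nu_{k+1}\|$. Also $m_k\to0$, again by \eqref{eq:exit}. Consequently
\begin{equation}\label{eq:tail}
\sum_{k\ge1}m_k\le\sum_{j\ge1}j\,\varepsilon_j\|\nu_j\|\le Crt^{-\beta}.
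\end{equation}

Let $f$ be Borel with $|f|\le1$. Let $u_k$ equal $P_{t-s_k}f$ on $Q$ and $0$ on $\R^d\setminus Q$. The true and the localized diffusions have the same law until they leave the relative interior of $Q$. Hence $|u_{k+1}-\tilde P_{s_{k+1}}u_k|\le C\varepsilon_{k+1}$ on $\frac12Q$, and $\nu_k(u_k)\to P_tf(x)-P_tf(x')$ as $k\to\infty$. The first of these facts gives
\[
|\nu_{k+1}(u_{k+1})-\nu_k(u_k)|=|\nu_{k+1}(u_{k+1}-\tilde P_{s_{k+1}}u_k)|\le C\varepsilon_{k+1}\|\nu_{k+1}\|+2m_{k+1}.
\]
Sum over $k\ge0$, and use \eqref{eq:tail} and $|\nu_0(u_0)|\le Crt^{-\beta}$. This proves (i).

(ii) Let $\Gamma$ be a Borel set with $\mathfrak m(\Gamma)=0$. We may assume that $\Gamma=\{0\}\times\Gamma''$ lies in a box $\frac12Q$, where $m<d$, the set $\Gamma''\subset\R^{d-m}$ is Lebesgue null, and $\sigma_i>0$ on $[-r_0,r_0]$ for $i>m$. The last $d-m$ coordinates of the localized diffusion have uniformly positive definite covariance, so they spend zero time in $\Gamma''$. The time that $X$ spends in $\frac12Q$ is covered by countably many intervals, each running from a rational time to the next exit from the relative interior of $Q$. Hence $P_t(x,\Gamma)=0$ for almost every $t$.

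By (i), $P_t(\cdot,\Gamma)$ is continuous for every $t>0$. So $P_{t+s}(x,\Gamma)=\E_xP_t(X_s,\Gamma)\to P_t(x,\Gamma)$ as $s\downarrow0$. It follows that $P_t(x,\Gamma)=0$ for all $t>0$.
\end{proof}

\subsection{The orthant, and sharpness of the hypotheses}

We say that the face $\{x_i=0\}$ is \emph{instantaneously reflecting} if $X_i$ spends zero time at $0$ and the $i$th line of \eqref{eq:SDE} has an additional term $dA_i$, where $A_i$ is continuous, non-decreasing, and grows only when $X_i=0$.

\begin{cor}\label{cor:orthant}
Let $\sigma_i(z)=z^{\alpha_i/2}$ on $[0,\infty)^d$, with arbitrary $\alpha_i\ge0$, and let $a$ be positive definite. Suppose that $a$ and $b$ are locally H\"older in $x_i$ with exponent $\gamma_i\in(0,1]$, where
\begin{equation}\label{eq:threshold}
\gamma_i>\alpha_i-1\quad\text{or}\quad\gamma_i=1 .
\end{equation}
On each face with $\alpha_i\ge1$, assume that $b_i\ge0$. On each face with $\alpha_i<1$, impose either killing or instantaneous reflection. Then \eqref{eq:SDE} has a weak solution from every point of the state space, and it is unique in law, up to its lifetime.
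\end{cor}

\begin{proof}
Remove the killing faces from the orthant. If no face is reflecting, then Theorem \ref{thm:main} applies. Indeed, where $x_i>0$, (b) holds with exponent $1$. Where $x_i=0$, (a) holds if $\gamma_i=1$, and (b) holds otherwise.

For a reflecting face we use the substitution of \cite{CW}. Write $\alpha=\alpha_i<1$, $\nu=(1-\alpha)/(2-\alpha)$ and $\xi=X_i^{2-\alpha}$. Apply It\^o's formula to $(X_i+\varepsilon)^{2-\alpha}$ and let $\varepsilon\to0$. The term $dA_i$ disappears. Since $X_i$ spends zero time at $0$, we find that $\xi$ satisfies the $i$th line of \eqref{eq:SDE} with $\sigma_i$ and $b_i$ replaced by
\[
(2-\alpha)\sqrt\xi\qquad\text{and}\qquad(2-\alpha)\big((1-\alpha)a_{ii}+\xi^\nu b_i\big).
\]
All coefficients are H\"older in $\xi$, and the new drift is positive at $\xi=0$. After this substitution on every reflecting face, Theorem \ref{thm:main} applies and gives uniqueness.

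For existence, start from the transformed system and apply It\^o's formula to $(\xi+\varepsilon)^{1-\nu}$. As $\varepsilon\to0$, every term converges to the corresponding term of \eqref{eq:SDE} on $\{\xi>0\}$, except for
\[
(1-\alpha)\int_0^ta_{ii}\,\varepsilon\,(\xi+\varepsilon)^{-1-\nu}\,ds .
\]
This term must therefore converge as well, locally uniformly in probability, to a continuous non-decreasing process $A_i$ that is constant while $\xi>0$. Its integrand is of order $\varepsilon^{-\nu}$ on $\{\xi=0\}$, so $\xi$ spends zero time at $0$.
\end{proof}

In the reflecting case, this allows the correlated noise that is excluded in \cite{BL}, but it asks for more regularity of $a$ and $b$ than is needed there.

\begin{prop}\label{prop:sharp}
Let $\alpha>1$ and $0<\gamma<1$, with $\gamma\le\alpha-1$. Then the martingale problem for $x^\alpha\partial_x^2+x^\gamma\partial_x$ on $[0,1)$ has more than one solution from $0$. Hence \eqref{eq:threshold} cannot be weakened in any dimension.
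\end{prop}

\begin{proof}
The constant path is one solution. For another, put $p=1/(1-\gamma)>1$ and $\lambda=p(\alpha-2\gamma)\ge1$, and consider
\[
(1-\gamma)^2y^\lambda\partial_y^2+(1-\gamma)(1-\gamma y^{\lambda-1})\,\partial_y\qquad\text{on }[0,1).
\]
The coefficients are continuous, $y^{\lambda/2}$ is $\frac12$-H\"older, and the drift is positive at $0$. As in Lemma \ref{lem:loc}, there is a non-negative solution $Y$ from $0$, and it is not identically zero. Apply It\^o's formula to $(Y+\varepsilon)^p$ and let $\varepsilon\to0$, which is justified because $p>1$ and $p+\lambda>2$. The process $X=Y^p$ has drift
\[
Y^{p-1}(1-\gamma Y^{\lambda-1})+\gamma Y^{p+\lambda-2}=X^\gamma
\]
and quadratic variation $2Y^{2p-2+\lambda}dt=2X^\alpha dt$. Adding independent coordinates gives examples in higher dimensions.
\end{proof}

\begin{rem}
The other exponents are also optimal.
\begin{itemize}
\item For $\alpha=1$, uniqueness fails for a drift equal to $c/\log(1/x)$ near $0$, with $c$ large \cite{ABBP}. So Dini's condition is sharp on the logarithmic scale.
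\item The exponent $\frac12$ in \textbf{(H1)} cannot be lowered, by Girsanov's example $|x|^\alpha\partial_x^2$ on $\R$ with $0<\alpha<1$ \cite{Gi}.
\item The power of $t$ in Theorem \ref{thm:kernel} is attained by $x^\alpha\partial_x^2$ with $1\le\alpha<2$. By scaling, $\|P_t(t^\beta,\cdot)-P_t(0,\cdot)\|$ is a positive constant for this operator.
\end{itemize}
Finally, Theorem \ref{thm:main} cannot be improved to pathwise uniqueness, since it covers Barlow's non-degenerate H\"older equations with no strong solution \cite{Ba}.
\end{rem}

\section{Generalized Wright--Fisher Diffusion}

Let $\Sigma=\{x\in[0,1]^n:\sum_ix_i=1\}$. Given $\alpha_1,\dots,\alpha_n>0$, consider
\begin{equation}\label{eq:WF}
L=\sum_{i<j}c_{ij}(x)\,x_i^{\alpha_i}x_j^{\alpha_j}\,(\partial_i-\partial_j)^2+\sum_ib_i(x)\,\partial_i .
\end{equation}
Here $c_{ij}=c_{ji}>0$, $\sum_ib_i=0$, and $b_i\ge0$ on $\{x_i=0\}$. For $\alpha_i=1$ and constant, equal $c_{ij}$, this is the classical Wright--Fisher operator with $n$ types. For $n=2$, $c_{12}=1$ and $b=0$, it is the two-sided operator studied in \cite[\S5]{CW}. We impose the Dirichlet condition on the faces of order below one, so that
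\[
M=\{x\in\Sigma:x_i>0\text{ whenever }\alpha_i<1\}.
\]

\begin{prop}
Let $\alpha=\max(1,\alpha_1,\dots,\alpha_n)$. Suppose that the $c_{ij}$ and $b_i$ are H\"older on $\Sigma$ with exponent $\gamma\in(0,1]$, where $\gamma>\alpha-1$ or $\gamma=1$. Then the martingale problem for \eqref{eq:WF} on $M$ is well posed. If $\alpha<2$, then the fundamental solution has a density $p(x,y,t)$ with respect to $\mathfrak m$, and
\[
\int_M|p(x,y,t)-p(x',y,t)|\,\mathfrak m(dy)\le C\,t^{-1/(2-\alpha)}\,|x-x'|
\]
for $0<t\le1$ and $x,x'$ in any fixed compact subset of $M$. In particular, if all $\alpha_i\in[1,2)$, this holds on the whole closed simplex.
\end{prop}

\begin{proof}
Fix $x^0\in M$. After relabelling, $x_n^0>0$, and we use the coordinates $x_i-x_i^0$, $i<n$. Then $L$ has the form \eqref{eq:L} with $\sigma_i=x_i^{\alpha_i/2}$ and
\[
a_{ii}=\sum_{j\le n,\ j\ne i}c_{ij}\,x_j^{\alpha_j},\qquad a_{ij}=-c_{ij}\,x_i^{\alpha_i/2}x_j^{\alpha_j/2}\quad(i\ne j).
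\]
This matrix is positive definite near $x^0$, because
\[
\sum_{i,j<n}a_{ij}\eta_i\eta_j=\sum_{i<j<n}c_{ij}\big(x_j^{\alpha_j/2}\eta_i-x_i^{\alpha_i/2}\eta_j\big)^2+x_n^{\alpha_n}\sum_{i<n}c_{in}\,\eta_i^2 .
\]
If $x_i^0>0$, then $\sigma_i$ is smooth and positive near $x^0_i$, and (b) holds with exponent $1$. If $x_i^0=0$, then $\alpha_i\ge1$, and $a$ and $b$ are H\"older in $x_i$ with exponent $\min(\gamma,\alpha_i/2)$. When $\alpha_i<2$, this exceeds $\alpha_i-1$, so (b) holds. When $\alpha_i\ge2$, it equals $1$, so (a) holds. Theorems \ref{thm:main} and \ref{thm:kernel}, with a finite cover of the compact set, now give the result.
\end{proof}

\end{document}
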